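\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}^-}
\newcommand{\M}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\bx}{\mathbf{x}}
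\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title[Sharp free Berry-Esseen theorems]{Sharp rates in the operator-valued and multivariate free Berry-Esseen theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the multivariate free central limit theorem with finite third moments, every self-adjoint polynomial converges in Kolmogorov distance at the optimal rate $n^{-1/2}$. For linear matrix pencils the distance is at most an absolute constant times the Lyapunov fraction, whatever the number of variables and the coefficients. For bounded summands we obtain the same rate for Fuglede-Kadison determinants and Brown measures of non-self-adjoint polynomials. The proofs rest on an a priori bound for operator-valued Cauchy transforms which is valid up to the real axis. No regularity of the limit distribution is needed.
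\end{abstract}

\maketitle

\section{Introduction}

The classical Berry-Esseen theorem bounds the Kolmogorov distance $\Delta$ between a normalized sum of $n$ independent centered variables and the normal law by a constant times the sum of the third absolute moments of the summands. For identically distributed variables this is of order $n^{-1/2}$. The same order was established in free probability by Chistyakov and G\"otze \cite{CG} and, for bounded variables, by Kargin \cite{Kargin07}. Without identical distribution, \cite{CG} gives the square root of the classical bound. After work of Neufeld \cite{Neufeld} on bounded summands, the full classical bound was recently proved by Maejima and Sakuma \cite{MaSa}. All these results concern one variable.

For sums of $d$-tuples, Speicher \cite{Sp07} and Mai and Speicher \cite{MS} proposed to compare a polynomial $P_n$ in the partial sums with the same polynomial $P$ in the limiting semicircular family. For bounded, identically distributed summands, \cite[Theorem 1.2]{MS} states that the Cauchy transforms of $P_n$ and $P$ differ by $O(n^{-1/2})$ near infinity. It is deduced from a similar estimate for matrix-valued Cauchy transforms \cite[Theorem 1.1]{MS}. The passage to $\Delta(P_n,P)$ discussed there gives only a logarithmic rate, and it needs a bounded density for $P$, which already fails for the square of a semicircular element.

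The strongest later results that we know of are due to Banna and Mai \cite{BM23}. They bound the difference of the operator-valued Cauchy transforms by a multiple of $n^{-1/2}\|(\Im b)^{-1}\|^4$ on the whole upper half-plane and deduce the rate $n^{-1/14}$ in L\'evy distance. For polynomials they also obtain Kolmogorov bounds, using the H\"older continuity of the limiting distribution function \cite{BM20}. The exponent of $n$ obtained in this way deteriorates with the degree.

We prove here that the rate in Kolmogorov distance is $n^{-1/2}$ for every self-adjoint polynomial. The idea is to compare the functions $\Phi_X(z)=\varphi(\log(z-X))$ instead of their derivatives, the Cauchy transforms. Along an interpolation between the sum and its limit, the change of $\Phi$ is a series of traces of free cumulants. Under the trace we may conjugate by the square root of the imaginary part of the operator-valued Cauchy transform. After this conjugation the series can be bounded uniformly in $z\in\C^+$, even where the Cauchy transform blows up. Hence no smoothing inequality is required.

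Throughout, $\delta:=2^{-13}$, and $C$ denotes absolute constants which may change from line to line. The operator-valued form of our result is the following.

\begin{theorem}\label{thm:op}
Let $(\A,\varphi)$ be a tracial $W^*$-probability space and $E$ the trace-preserving conditional expectation onto a unital von Neumann subalgebra $\B$. Let $X_1,\dots,X_n\in\A$ be self-adjoint and free over $\B$, with $E[X_i]=0$. Put $S:=\sum_iX_i$, and let $s$ be a centered $\B$-valued semicircular element with covariance $\eta(b):=\sum_iE[X_ibX_i]$. Assume that, for some $\epsilon>0$,
\begin{equation}\label{eq:dom}
X_ibX_i\le\epsilon^2\eta(b)\qquad\text{for all $i$ and all $0\le b\in\B$.}
\end{equation}
Then
$$\Delta(a+S,a+s)\le C\epsilon\qquad\text{for all $a=a^*\in\B$.}$$
\end{theorem}

For $\B=\C$, condition \eqref{eq:dom} says that $\|X_i\|\le\epsilon\|S\|_2$. For the normalized sums of identically distributed self-adjoint matrices considered in \cite{MS}, it always holds with $\epsilon=O(n^{-1/2})$; see Remark \ref{rem:MS}.

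In the multivariate case the summands may be unbounded. Let $(\cM,\tau)$ be a tracial $W^*$-probability space. Let $\bx_i=(x_i^{(1)},\dots,x_i^{(d)})$, $1\le i\le n$, be free $d$-tuples of self-adjoint elements of $L^2(\cM,\tau)$ with
\begin{equation}\label{eq:norm}
\tau(x_i^{(k)})=0\qquad\text{and}\qquad\sum_{i=1}^n\big(\tau(x_i^{(k)}x_i^{(l)})\big)_{k,l=1}^d=I_d.
\end{equation}
Any other covariance can be reduced to this one by a linear change of variables, after discarding degenerate directions. Put $\bS:=\sum_i\bx_i$, and let $\bs=(s_1,\dots,s_d)$ consist of free standard semicircular elements. We write $|\bx_i|:=(\sum_k(x_i^{(k)})^2)^{1/2}$ and define $\ell:=\min\{\ell_1,\ell_2,\ell_3\}$, where
\begin{gather*}
\ell_1:=\sum_i\tau\big(|\bx_i|^2\min\{1,|\bx_i|\}\big),\qquad
\ell_2:=\max_i\big\|\,|\bx_i|\,\big\|,\\
\ell_3:=\Big(\sum_{j,k,l}\Big|\sum_i\tau(x_i^{(j)}x_i^{(k)}x_i^{(l)})\Big|^2\Big)^{1/2}+\sum_i\tau(|\bx_i|^4).
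\end{gather*}
The last two quantities are $+\infty$ if the required norms or moments are not finite. In particular,
$$\ell\le\sum_{i=1}^n\tau(|\bx_i|^3).$$
A \emph{pencil} is an expression $L(\bx)=a_0\otimes1+\sum_{k=1}^da_k\otimes x^{(k)}$ with $a_k\in\M_m(\C)$. It is called self-adjoint if all $a_k$ are. Linearizations of polynomials are recalled in Section \ref{sec:prelim}. Our main result reads as follows.

\begin{theorem}\label{thm:multi}
Assume \eqref{eq:norm}.
\begin{itemize}
\item[(a)] For every self-adjoint pencil $L$, of any size,
$$\Delta\big(L(\bS),L(\bs)\big)\le C\ell.$$
\item[(b)] For every self-adjoint non-commutative polynomial $p$,
$$\Delta\big(p(\bS),p(\bs)\big)\le Cm\ell,$$
where $m$ is the size of any self-adjoint linearization of $p$.
\end{itemize}
\end{theorem}

Suppose that $\bx_i=\xi_i/\sqrt n$ with identically distributed tuples $\xi_i$. Then (b) gives
$$\Delta\big(p(\bS),p(\bs)\big)\le Cm\,\frac{\tau(|\xi_1|^3)}{\sqrt n}.$$
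If the third moments vanish and the fourth are finite, the rate improves to $n^{-1}$. If $\|\,|\xi_1|\,\|=O(\sqrt d)$, then (a) gives $O(\sqrt{d/n})$, which is sharp in both $d$ and $n$ (Remark \ref{rem:sharp}). For $d=1$ and $L(x)=x$, the bound by $\ell_1$ is the result of \cite{MaSa}.

The theorems of \cite{MS} also cover non-self-adjoint operators. For these we control the Fuglede-Kadison determinant $\det$ at every spectral parameter, including those in the spectrum. We denote by $\nu_P$ the Brown measure of $P$, by $G$ the scalar- or matrix-valued Cauchy transform, and by $\tr$ the normalized trace.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:norm} and $\ell_2\le\delta$.
\begin{itemize}
\item[(a)] Every pencil $L$ satisfies
$$e^{-C\ell}\det L(\bs)\le\det L(\bS)\le e^{C\ell}\det L(\bs).$$
For all $b\in\M_m(\C)$ such that $b-L(\bS)$ and $b-L(\bs)$ are invertible,
$$\tr\big|G_{L(\bS)}(b)-G_{L(\bs)}(b)\big|\le C\ell\max\big\{\|(b-L(\bS))^{-1}\|,\|(b-L(\bs))^{-1}\|\big\}.$$
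\item[(b)] Let $p$ be any polynomial with a linearization of size $m$, and put $P_n:=p(\bS)$ and $P:=p(\bs)$. Then
$$e^{-Cm\ell}\det(P-z)\le\det(P_n-z)\le e^{Cm\ell}\det(P-z)\qquad\text{for all $z\in\C$.}$$
Moreover, for $g\in C_c^\infty(\C)$ and $z\notin\sigma(P_n)\cup\sigma(P)$,
\begin{gather*}
\Big|\int g\,d\nu_{P_n}-\int g\,d\nu_P\Big|\le Cm\ell\,\|\nabla^2g\|_{L^1(\C)},\\
|G_{P_n}(z)-G_P(z)|\le\frac{Cm\ell}{\operatorname{dist}(z,\sigma(P_n)\cup\sigma(P))}.
\end{gather*}
\end{itemize}
\end{theorem}

For tracial states, Theorem \ref{thm:det} contains the estimates of both main theorems of \cite{MS}; see Remark \ref{rem:MS}. Traciality is not assumed in \cite{MS}, but our method needs it. For general $\B$, the L\'evy bound of \cite{BM23} does not require \eqref{eq:dom}, so it is not superseded by Theorem \ref{thm:op}. We do not know the optimal dependence on $m$ in Theorem \ref{thm:multi}(b).

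Several ingredients have precedents. In one variable, \cite{MaSa} truncates at a fixed small level and bounds the Cauchy transform by a continuity argument. We follow this scheme, but in our setting the Cauchy transform need not be bounded, and Proposition \ref{prop:apriori} replaces that bound. For semicircular elements, the inequality in that proposition and the conjugation behind it are familiar from the study of the matrix Dyson equation \cite{AEK,AltEK}. Determinants of semicircular pencils are studied through this equation in \cite{Kargin26,CKMYZ}. Interpolation combined with a cumulant expansion is used for sums of independent random matrices in \cite{BvH}. The linearization trick goes back to \cite{HT}, and we use the version of \cite{Anderson,BMS}.

Section \ref{sec:prelim} collects facts on distribution functions and determinants. Section \ref{sec:cum} contains the estimates for cumulants. The three theorems are proved in Section \ref{sec:clt}.

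\section{Distribution functions and determinants}\label{sec:prelim}

Let $(\A,\varphi)$ be a tracial $W^*$-probability space, that is, a von Neumann algebra with a faithful normal tracial state. We write $\|\cdot\|_p$ for its $L^p$-norms. The closed densely defined operators affiliated with $\A$ form a $*$-algebra $\tilde\A$. For self-adjoint $X\in\tilde\A$, let $\mu_X$ be its distribution and $\F_X(t):=\mu_X((-\infty,t])$, so that $\Delta(X,X')=\sup_t|\F_X(t)-\F_{X'}(t)|$. We use the minimax formula \cite[Section 3]{BV}
\begin{equation}\label{eq:minimax}
\F_X(t)=\max\{\varphi(e)\mid e\in\A\text{ a projection},\ e(X-t)e\le0\}.
\end{equation}

\begin{lemma}\label{lem:inertia}
Let $X,X'\in\tilde\A$ be self-adjoint.
\begin{itemize}
\item[(i)] If $T$ is invertible in $\tilde\A$, then $\F_{T^*XT}(0)=\F_X(0)$.
\item[(ii)] If $eXe=eX'e$ for a projection $e$, then $\Delta(X,X')\le1-\varphi(e)$.
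\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $eXe\le0$, and let $f$ be the range projection of $T^{-1}e$. Then $\varphi(f)=\varphi(e)$ and $Tf=eTf$, so $fT^*XTf\le0$. Now use \eqref{eq:minimax} and symmetry.

(ii) The projection $f:=e\wedge1_{(-\infty,t]}(X)$ satisfies $f(X'-t)f=f(X-t)f\le0$ and $\varphi(f)\ge\F_X(t)-(1-\varphi(e))$. Again use \eqref{eq:minimax} and symmetry.
\end{proof}

For $X=X^*\in\A$ and $z\in\C^+$ we put $\Phi_X(z):=\int\log(z-t)\,d\mu_X(t)$, with the principal branch of the logarithm. If $t$ is not an atom of $\mu_X$, then $\Im\Phi_X(t+iy)\to\pi(1-\F_X(t))$ as $y\downarrow0$. Since distribution functions are right-continuous,
\begin{equation}\label{eq:PhiDelta}
\Delta(X,X')\le\frac1\pi\sup_{z\in\C^+}|\Phi_X(z)-\Phi_{X'}(z)|.
\end{equation}
For a norm-$C^1$ path $(X_\theta)_{\theta\in[0,\pi/2]}$ of self-adjoint elements we have
\begin{equation}\label{eq:deriv}
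\Phi_{X_{\pi/2}}(z)-\Phi_{X_0}(z)=-\int_0^{\pi/2}\varphi\big(\dot X_\theta(z-X_\theta)^{-1}\big)\,d\theta.
\end{equation}
For large $|z|$ this follows from the power series of the logarithm and the trace property. It extends to $\C^+$ by analytic continuation.

The Fuglede-Kadison determinant of $T\in\A$ is defined by
$$\log\det T:=\lim_{y\downarrow0}\tfrac12\varphi\big(\log(T^*T+y^2)\big)\in[-\infty,\infty).$$
It is multiplicative, and $\log\det e^T=\Re\varphi(T)$. The function $U_T(z):=\log\det(T-z)$ is locally integrable, and the Brown measure is $\nu_T=\frac1{2\pi}\nabla^2U_T$, where $\nabla^2$ is the Laplacian. Off the spectrum of $T$, the function $U_T$ is harmonic and $2\partial_zU_T(z)=\varphi((z-T)^{-1})$. See \cite[Chapter 11]{MiSp}.

Finally, a \emph{linearization of size $m$} of a polynomial $p$ is an $m\times m$ pencil
$$\hat p=\begin{pmatrix}0&q\\q'&Q\end{pmatrix}$$
such that $Q$ is an $(m-1)\times(m-1)$ matrix which is invertible over the polynomial ring, and $p=-qQ^{-1}q'$. Every polynomial has a linearization, and a self-adjoint polynomial has a self-adjoint one \cite{Anderson}, \cite[Section 3]{BMS}. With $J:=\operatorname{diag}(1,0,\dots,0)$,
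\begin{equation}\label{eq:schur}
\hat p-zJ=\begin{pmatrix}1&qQ^{-1}\\0&1\end{pmatrix}\begin{pmatrix}p-z&0\\0&Q\end{pmatrix}\begin{pmatrix}1&0\\Q^{-1}q'&1\end{pmatrix}.
\end{equation}

\section{Operator-valued cumulants and Cauchy transforms}\label{sec:cum}

Let $\B\subseteq\A$ and $E$ be as in Theorem \ref{thm:op}. We denote by $\kappa_r:\A^r\to\B$ the $\B$-valued free cumulants and use the following facts \cite{Sp98}, \cite[Chapter 9]{MiSp}. The map $\kappa_r$ is a $\B$-bimodule map, factors from $\B$ may be moved between neighboring arguments, and $\kappa_r(Z_1,\dots,Z_r)^*=\kappa_r(Z_r^*,\dots,Z_1^*)$. Cumulants of order $r\ge2$ vanish if one argument lies in $\B$. Mixed cumulants of algebras which are free over $\B$ vanish. A centered semicircular element $s$ with covariance $\eta$ has $\kappa_2(sb,s)=\eta(b)$, and its cumulants of all other orders vanish.

\begin{lemma}\label{lem:holder}
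If $1/p=\sum_{j=1}^r1/p_j\le1$, then
$$\|\kappa_r(Z_1,\dots,Z_r)\|_p\le16^{r-1}\prod_{j=1}^r\|Z_j\|_{p_j}.$$
\end{lemma}

\begin{proof}
We have $\kappa_r=\sum_{\pi\in\NC(r)}\operatorname{Moeb}(\pi,1_r)E_\pi$, where $E_\pi$ is the nested expectation. Both $|\NC(r)|$ and $|\operatorname{Moeb}(\pi,1_r)|$ are at most $4^{r-1}$. Indeed, the first is a Catalan number and the second is a product of Catalan numbers whose indices sum to at most $r-1$ \cite[Lectures 9 and 10]{NS}. The element $E_\pi[Z_1,\dots,Z_r]$ is computed by repeatedly applying $E$ to the product over an interval block and multiplying the result into a neighboring argument. Since $E$ is a contraction on every $L^q$, H\"older's inequality gives $\|E_\pi[Z_1,\dots,Z_r]\|_p\le\prod_j\|Z_j\|_{p_j}$.
\end{proof}

For $X=X^*\in\A$ and $z\in\C^+$, the Cauchy transform $G_X(z):=E[(z-X)^{-1}]$ lies in
$$\Hm:=\{w\in\B\mid-\Im w\text{ is positive and invertible}\}.$$
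All elements of $\Hm$ are invertible.

\begin{lemma}\label{lem:expansion}
Let $X=X^*$ and $Z$ be in $\A$, let $z\in\C^+$ with $|z|>17\|X\|$, and put $w:=G_X(z)$. Then
$$E[Z(z-X)^{-1}]=\sum_{r\ge1}\kappa_r(Zw,Xw,\dots,Xw).$$
\end{lemma}

\begin{proof}
Sort the partitions in the moment-cumulant formula according to the block of the first letter. This gives
$$E[ZX^k]=\sum_{r\ge1}\ \sum_{k_1+\dots+k_r=k+1-r}\kappa_r\big(ZE[X^{k_1}],XE[X^{k_2}],\dots,XE[X^{k_r}]\big).$$
Multiply by $z^{-k-1}$ and sum over $k\ge0$. The multiple series converges absolutely by Lemma \ref{lem:holder}, because $16\|X\|<|z|-\|X\|$.
\end{proof}

We will need this expansion for all $z\in\C^+$. For that purpose we measure $w$ by the following quantity instead of its norm.

\begin{definition}\label{def:N}
Fix a completely positive map $\eta:\B\to\B$. For $w\in\Hm$ and $Y\in\A$ we put
$$v:=(-\Im w)^{1/2},\qquad Y_w:=vYwv^{-1},\qquad N(w):=\big\|v^{-1}w^*\eta(v^2)wv^{-1}\big\|^{1/2}.$$
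\end{definition}

The function $N$ is continuous on $\Hm$. Since $\kappa_r(Y_w,\dots,Y_w)=v\,\kappa_r(Yw,\dots,Yw)\,v^{-1}$ and $\varphi$ is a trace,
\begin{equation}\label{eq:conj}
\varphi\big(\kappa_r(Yw,\dots,Yw)\big)=\varphi\big(\kappa_r(Y_w,\dots,Y_w)\big).
\end{equation}

\begin{lemma}\label{lem:rho}
Let $Y=Y^*\in\A$ satisfy $YbY\le\epsilon^2\eta(b)$ for all $0\le b\in\B$. For $w\in\Hm$ put $\rho_r(w):=\kappa_r(Yw,\dots,Yw,Y)$. Then
\begin{itemize}
\item[(i)] $\|Y_w\|\le\epsilon N(w)$;
\item[(ii)] $\|\rho_r(w)\|\le\|v^{-1}\|\,\|vY\|\,(16\epsilon N(w))^{r-1}$ for $r\ge1$;
\item[(iii)] $\pm\Im\rho_r(w)\le16(r-1)(16\epsilon N(w))^{r-2}\,E[Yv^2Y]$ for $r\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Y_w^*Y_w=v^{-1}w^*Yv^2Ywv^{-1}\le\epsilon^2N(w)^2$, which is (i). Part (ii) follows from $\rho_r(w)=v^{-1}\kappa_r(Y_w,\dots,Y_w,vY)$ and Lemma \ref{lem:holder}.

For (iii), note that $\rho_r(w)^*=\rho_r(w^*)$ and $w-w^*=-2iv^2$. Replacing the $r-1$ occurrences of $w$ by $w^*$ one at a time, we obtain
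\begin{align*}
-\Im\rho_r(w)&=\sum_{j=1}^{r-1}\kappa_r\big(\underbrace{Yw^*,\dots,Yw^*}_{j-1},Yv^2,\underbrace{Yw,\dots,Yw}_{r-1-j},Y\big)\\
&=\sum_{j=1}^{r-1}\kappa_r\big(Yv,\underbrace{Y_w^*,\dots,Y_w^*}_{j-1},\underbrace{Y_w,\dots,Y_w}_{r-1-j},vY\big).
\end{align*}
Let $\xi\in\B$. Multiply by $\xi^*$ from the left and by $\xi$ from the right, and apply Lemma \ref{lem:holder} with exponents $2,\infty,\dots,\infty,2$. Together with (i) this yields
$$\big|\varphi(\xi^*\Im\rho_r(w)\xi)\big|\le(r-1)16^{r-1}(\epsilon N(w))^{r-2}\|vY\xi\|_2^2.$$
As $\|vY\xi\|_2^2=\varphi(\xi^*E[Yv^2Y]\xi)$ and $\xi$ is arbitrary, (iii) follows.
\end{proof}

\section{The free central limit theorem}\label{sec:clt}

\subsection{Setting and an a priori estimate}\label{sec:setting}

To allow for truncation later on, we do not yet require the first two moments to match. Let $s\in\A$ be a centered $\B$-valued semicircular element with covariance $\eta$. Let $Y_1,\dots,Y_n\in\A$ be self-adjoint and free over $\B$. We assume, for all $0\le b\in\B$:
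\begin{itemize}
\item[(H1)] $Y_ibY_i\le\delta^2\eta(b)$ for every $i$;
\item[(H2)] $\sum_iE[Y_ibY_i]\le\eta(b)$;
\item[(H3)] $\sum_i\kappa_2(Y_ib,Y_i)\ge\frac34\eta(b)$.
\end{itemize}
Put $Y:=\sum_iY_i$. By passing to an amalgamated free product, we may assume that $s$ and $Y$ are free over $\B$. Fix $a=a^*\in\B$ and set
$$X_\theta:=a+\cos\theta\,Y+\sin\theta\,s,\qquad G_\theta:=G_{X_\theta},\qquad 0\le\theta\le\pi/2.$$

\begin{proposition}\label{prop:apriori}
We have $N(G_\theta(z))^2\le2$ for all $z\in\C^+$ and all $\theta$.
\end{proposition}

\begin{proof}
(i) Let $\Omega:=\{w\in\Hm\mid N(w)<2\}$. Since $32\delta=2^{-8}$, Lemma \ref{lem:rho}(ii) shows that the series
$$R(w):=a+\sin^2\theta\,\eta(w)+\sum_{r\ge1}\cos^r\theta\sum_{i=1}^n\kappa_r(Y_iw,\dots,Y_iw,Y_i)$$
converges locally uniformly on the open set $\Omega$. Its terms are polynomials in $w$, so $R$ is holomorphic on $\Omega$. The term with $r=1$ is self-adjoint. For $r=2$ we use (H3), and for $r\ge3$ we use Lemma \ref{lem:rho}(iii) and (H2). This gives, for $w\in\Omega$,
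\begin{equation}\label{eq:ImR}
-\Im R(w)\ge\Big(\frac34-16\sum_{r\ge3}(r-1)2^{-8(r-2)}\Big)\eta(v^2)\ge\frac12\eta(v^2).
\end{equation}

(ii) Let $V:=\{z\in\C^+\mid G_\theta(z)\in\Omega\}$, an open set. As $y\to\infty$ we have $G_\theta(iy)=-iy^{-1}+O(y^{-2})$, and hence $N(G_\theta(iy))\to0$. So one connected component $V_0$ of $V$ contains $iy$ for all large $y$.

Apply Lemma \ref{lem:expansion} with $Z=X=X_\theta$. Since mixed cumulants vanish, we get $zG_\theta(z)-1=R(G_\theta(z))G_\theta(z)$ for all $z\in V_0$ of large modulus. By the identity theorem,
\begin{equation}\label{eq:dyson}
z=w^{-1}+R(w)\qquad\text{for all $z\in V_0$, where $w=G_\theta(z)$.}
\end{equation}

(iii) We have $\Im(w^{-1})=(w^*)^{-1}v^2w^{-1}$. Taking imaginary parts in \eqref{eq:dyson} and using \eqref{eq:ImR}, we find
$$(w^*)^{-1}v^2w^{-1}=\Im z-\Im R(w)\ge\tfrac12\eta(v^2).$$
Multiplication by $v^{-1}w^*$ from the left and by $wv^{-1}$ from the right gives $N(G_\theta(z))^2\le2$ on $V_0$. By continuity the same bound holds on the closure of $V_0$ in $\C^+$. This closure is therefore contained in $V$, and so equals $V_0$. As $\C^+$ is connected, $V_0=\C^+$.
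\end{proof}

\subsection{Proof of the operator-valued theorem}

For $w\in\Hm$ and $r\ge1$ we define
$$D_r(w):=\sum_{i=1}^n\varphi\big(\kappa_r(Y_iw,\dots,Y_iw)\big)-\varphi\big(\kappa_r(sw,\dots,sw)\big).$$
The last term is present only for $r=2$. By \eqref{eq:conj}, we may replace $Y_iw$ and $sw$ by $(Y_i)_w$ and $s_w$.

\begin{proposition}\label{prop:compare}
Under {\rm(H1)--(H3)}, for all $a=a^*\in\B$ and $z\in\C^+$,
$$|\Phi_{a+Y}(z)-\Phi_{a+s}(z)|\le\sup\Big\{\sum_{r\ge1}|D_r(w)|\ \Big|\ w\in\Hm,\ N(w)^2\le2\Big\}.$$
\end{proposition}

\begin{proof}
We have $\dot X_\theta=-\sin\theta\,Y+\cos\theta\,s$. By the vanishing of mixed cumulants, for every $r\ge1$,
$$\varphi\big(\kappa_r(\dot X_\theta w,X_\theta w,\dots,X_\theta w)\big)=-\sin\theta\cos^{r-1}\theta\,D_r(w).$$
Hence Lemma \ref{lem:expansion} gives, for large $|z|$,
\begin{equation}\label{eq:series}
-\varphi\big(\dot X_\theta(z-X_\theta)^{-1}\big)=\sin\theta\sum_{r\ge1}\cos^{r-1}\theta\,D_r(G_\theta(z)).
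\end{equation}
Each $D_r$ is a polynomial in $w$. By Proposition \ref{prop:apriori} and Lemmas \ref{lem:holder} and \ref{lem:rho}(i), we have $|D_r(G_\theta(z))|\le n(32\delta)^r$ for all $r\ge3$ and $z\in\C^+$. So the right-hand side of \eqref{eq:series} is holomorphic on $\C^+$, and \eqref{eq:series} holds on all of $\C^+$. Now insert \eqref{eq:series} into \eqref{eq:deriv} and use Proposition \ref{prop:apriori} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
The covariance satisfies $\varphi(\eta(b)b')=\varphi(b\eta(b'))$, so $s$ can be realized in a tracial $W^*$-probability space \cite{Shl}. Since $\Delta\le1$, we may assume $\epsilon\le\delta$. Then $Y_i:=X_i$ satisfies (H1)--(H3), and $D_1=D_2=0$. If $N(w)^2\le2$, then $\|(X_i)_w\|\le2\epsilon$ by Lemma \ref{lem:rho}(i), and
$$\sum_i\|(X_i)_w\|_2^2=\varphi\big(v^{-1}w^*\eta(v^2)wv^{-1}\big)\le2.$$
Lemma \ref{lem:holder} therefore gives
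$$\sum_{r\ge3}|D_r(w)|\le2\sum_{r\ge3}16^{r-1}(2\epsilon)^{r-2}\le2^{11}\epsilon.$$
The theorem follows from Proposition \ref{prop:compare} and \eqref{eq:PhiDelta}.
\end{proof}

\subsection{Application to tuples}

From now on, $\A=\M_m(\C)\otimes\cM$, $\B=\M_m(\C)$, $E=\id\otimes\tau$ and $\varphi=\tr\otimes\tau$. For a tuple $\bx$ and $u\in\R^d$ we write $x_u:=\sum_ku_kx^{(k)}$.

\begin{lemma}\label{lem:column}
Let $c_1,\dots,c_d\in\M_m(\C)$ with $\sum_kc_k^*c_k\le K^2$. Let $\bx$ be a self-adjoint tuple and $T:=\sum_kc_k\otimes x^{(k)}$.
\begin{itemize}
\item[(i)] $TT^*\le K^2\,1\otimes|\bx|^2$. In particular, $\|T\|_p\le K\|\,|\bx|\,\|_p$, and $x_u^2\le|\bx|^2$ for unit vectors $u$.
\item[(ii)] If $\bx$ is bounded, then $T^*T\le\|\,|\bx|\,\|^2\sum_kc_k^*c_k\otimes1$.
\item[(iii)] For $H\in\M_d(\C)$, both $|\sum_{k,l}H_{kl}\tr(c_k^*c_l)|$ and $|\sum_{k,l}H_{kl}\tr(c_kc_l)|$ are at most $K^2\|H\|$.
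\end{itemize}
\end{lemma}

\begin{proof}
The operator $T$ is the product of the row $(1\otimes x^{(k)})_k$ and the column $(c_k\otimes1)_k$, which gives (i) and (ii). Part (iii) is the Cauchy-Schwarz inequality, since $\sum_k\tr(c_k^*c_k)=\sum_k\tr(c_kc_k^*)\le K^2$.
\end{proof}

\subsubsection{Truncation}

We assume \eqref{eq:norm} and, until further notice,
\begin{equation}\label{eq:small}
\ell\le\delta^3\qquad\text{or}\qquad\ell_2\le\delta.
\end{equation}
Put
$$e_i:=1_{[0,\delta]}(|\bx_i|),\qquad f_i:=1-e_i,\qquad h_i:=e_i|\bx_i|,\qquad y_i^{(k)}:=e_ix_i^{(k)}e_i.$$
The tuples $\by_i$ are free. They satisfy $|\by_i|^2\le e_i|\bx_i|^2e_i=h_i^2$, and hence $|\by_i|\le h_i\le\delta$. Let $\bY:=\sum_i\by_i$. With suprema taken over unit vectors $u\in\R^d$, we define
$$\gamma:=\sum_i\tau(f_i),\qquad\lambda:=\sup_u\sum_i\tau(f_ix_{i,u}^2),\qquad\beta:=\sup_u\sum_i\tau(h_ix_{i,u}^2).$$
Since $x_{i,u}^2\le|\bx_i|^2$, Markov's inequality gives
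$$\gamma\le\min\{\delta^{-3}\ell_1,\delta^{-4}\ell_3\},\qquad\lambda\le\min\{\delta^{-1}\ell_1,\delta^{-2}\ell_3\}.$$
If $\ell_2\le\delta$, then $\gamma=\lambda=0$. Using also $\sum_i\tau(x_{i,u}^2)=1$, we obtain under \eqref{eq:small}
\begin{equation}\label{eq:glb}
\gamma+\lambda\le C\ell,\qquad\lambda\le\delta,\qquad\beta\le\min\{\ell_1,\ell_2\}.
\end{equation}

Let $\alpha_i:=(\tau(y_i^{(k)}))_k\in\R^d$, and define the real symmetric matrices
$$\Sigma:=\sum_i\big(\tau(y_i^{(k)}y_i^{(l)})\big)_{k,l},\qquad\Gamma:=I_d-\Sigma+\sum_i\alpha_i\alpha_i^{\mathsf T}.$$
Thus $\bY$ has covariance $I_d-\Gamma$.

\begin{lemma}\label{lem:trunc}
We have
$$\Sigma\le I_d,\qquad0\le\Gamma\le3\lambda I_d,\qquad\Big|\sum_i\alpha_i\Big|\le\gamma+\lambda,\qquad|\alpha_i|\le\delta^{-3}\tau(|\bx_i|^4).$$
\end{lemma}

\begin{proof}
Let $u$ be a unit vector. As $x_{i,u}$ is centered, $\langle u,\alpha_i\rangle=-\tau(f_ix_{i,u})$. Hence
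\begin{equation}\label{eq:mean}
|\langle u,\alpha_i\rangle|\le\tau(f_i)^{1/2}\tau(f_ix_{i,u}^2)^{1/2},
\end{equation}
which implies the last two claims. Moreover,
$$0\le\tau(x_{i,u}^2)-\tau(y_{i,u}^2)=\|f_ix_{i,u}\|_2^2+\|e_ix_{i,u}f_i\|_2^2\le2\tau(f_ix_{i,u}^2).$$
Summing over $i$ and using \eqref{eq:mean} gives the first two claims.
\end{proof}

\begin{proposition}\label{prop:pencil}
Under \eqref{eq:small}, every self-adjoint pencil $L$ satisfies
$$|\Phi_{L(\bY)}(z)-\Phi_{L(\bs)}(z)|\le C\ell\qquad\text{for all $z\in\C^+$.}$$
\end{proposition}

\begin{proof}
(i) We apply Proposition \ref{prop:compare} with
$$a:=a_0,\qquad Y_i:=\sum_ka_k\otimes y_i^{(k)},\qquad s:=\sum_ka_k\otimes s_k.$$
The $Y_i$ are free over $\M_m(\C)$, and $s$ is semicircular with covariance $\eta(b)=\sum_{k=1}^da_kba_k$ \cite[Chapter 9]{MiSp}. Lemma \ref{lem:column}(ii) with $c_k=b^{1/2}a_k$ gives (H1). Next,
$$\sum_iE[Y_ibY_i]=\sum_{k,l}\Sigma_{kl}a_kba_l,\qquad\sum_i\kappa_2(Y_ib,Y_i)=\sum_{k,l}(I_d-\Gamma)_{kl}a_kba_l.$$
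The map $b\mapsto\sum_{k,l}H_{kl}a_kba_l$ is positive whenever $H\ge0$. So (H2) and (H3) follow from Lemma \ref{lem:trunc} and $3\lambda\le1/4$.

Fix $w\in\Hm$ with $N(w)^2\le2$, and put
$$c_k:=va_kwv^{-1},\qquad T_i:=(Y_i)_w=\sum_kc_k\otimes y_i^{(k)}.$$
Then $\sum_kc_k^*c_k=v^{-1}w^*\eta(v^2)wv^{-1}\le2$. Thus Lemma \ref{lem:column} applies with $K=\sqrt2$, and $\|T_i\|\le2\delta$. It remains to show that $\sum_r|D_r(w)|\le C\ell$.

(ii) By Lemmas \ref{lem:column} and \ref{lem:trunc},
\begin{align*}
|D_1(w)|&=\Big|\sum_k\Big(\sum_i\alpha_i^{(k)}\Big)\tr(c_k)\Big|\le\sqrt2\,(\gamma+\lambda),\\
|D_2(w)|&=\Big|\sum_{k,l}\Gamma_{kl}\tr(c_kc_l)\Big|\le6\lambda.
\end{align*}
Both are at most $C\ell$ by \eqref{eq:glb}.

(iii) We show that $\sum_{r\ge3}|D_r(w)|\le C\min\{\ell_1,\ell_2\}$. By Lemma \ref{lem:holder},
$$\sum_{r\ge3}|D_r(w)|\le\sum_{r\ge3}16^{r-1}(2\delta)^{r-3}\sum_i\|T_i\|_3^3\le C\sum_i\|T_i\|_3^3.$$
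Lemma \ref{lem:column}(i) and operator monotonicity of the square root give $|T_i^*|\le\sqrt2\,1\otimes h_i$. With $H_{kl}:=\sum_i\tau(y_i^{(k)}h_iy_i^{(l)})$, it follows that
$$\sum_i\|T_i\|_3^3=\sum_i\varphi\big(T_i^*|T_i^*|T_i\big)\le\sqrt2\sum_{k,l}H_{kl}\tr(c_k^*c_l)\le2\sqrt2\,\|H\|.$$
The matrix $H$ and its entrywise conjugate $\overline H$ are positive semidefinite. Since $y_{i,u}h_iy_{i,u}=e_ix_{i,u}h_ix_{i,u}e_i$,
$$\|H\|\le\|H+\overline H\|=2\sup_u\sum_i\tau(y_{i,u}h_iy_{i,u})\le2\beta.$$
Now use \eqref{eq:glb}.

(iv) Finally, we show that $\sum_{r\ge3}|D_r(w)|\le C\ell_3$ when $\ell_3<\infty$. By Lemmas \ref{lem:holder} and \ref{lem:column}(i),
$$\sum_{r\ge4}|D_r(w)|\le C\sum_i\|T_i\|_4^4\le C\sum_i\tau(|\bx_i|^4).$$
For $r=3$ we have
$$\varphi\big(\kappa_3(T_i,T_i,T_i)\big)=\varphi(T_i^3)-3\varphi(E[T_i]T_i^2)+2\varphi(E[T_i]^3).$$
The last two terms are bounded by $C\|E[T_i]\|\le C|\alpha_i|\le C\tau(|\bx_i|^4)$. Put $\tilde T_i:=\sum_kc_k\otimes x_i^{(k)}$. Then $\varphi(T_i^3)=\varphi\big(((1\otimes e_i)\tilde T_i)^3\big)$. Removing the three projections one at a time, we get
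$$|\varphi(T_i^3)-\varphi(\tilde T_i^3)|\le3\|f_i\|_4\|\tilde T_i\|_4^3\le C\tau(|\bx_i|^4),$$
because $\|f_i\|_4\le\delta^{-1}\|\,|\bx_i|\,\|_4$. Lastly,
$$\sum_i\varphi(\tilde T_i^3)=\sum_{j,k,l}\Big(\sum_i\tau(x_i^{(j)}x_i^{(k)}x_i^{(l)})\Big)\tr(c_jc_kc_l).$$
We have $\sum_{j,k,l}|\tr(c_jc_kc_l)|^2\le\sum_{j,k,l}\tr(|c_jc_kc_l|^2)\le8$. So this sum has modulus at most $\sqrt8\,\ell_3$, by the Cauchy-Schwarz inequality.
\end{proof}

\subsubsection{Kolmogorov distance for pencils and polynomials}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
(a) Since $\Delta\le1$, we may assume $\ell\le\delta^3$. The projection $e:=1\otimes\bigwedge_ie_i$ satisfies $eL(\bS)e=eL(\bY)e$ and $1-\varphi(e)\le\gamma$. By Lemma \ref{lem:inertia}(ii), Proposition \ref{prop:pencil}, \eqref{eq:PhiDelta} and \eqref{eq:glb},
$$\Delta(L(\bS),L(\bs))\le\gamma+\Delta(L(\bY),L(\bs))\le C\ell.$$

(b) Let $\hat p$ be a self-adjoint linearization of size $m$, and let $t\in\R$. For $z=t$, the outer factors in \eqref{eq:schur} are invertible and adjoint to each other. Lemma \ref{lem:inertia}(i) gives, for $\bx=\bS$ and for $\bx=\bs$,
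$$\F_{p(\bx)}(t)=m\,\F_{\hat p(\bx)-tJ}(0)-(m-1)\,\F_{Q(\bx)}(0).$$
Both $\hat p-tJ$ and $Q$ are self-adjoint pencils, and the bound in (a) does not depend on their coefficients. Hence $|\F_{p(\bS)}(t)-\F_{p(\bs)}(t)|\le(2m-1)C\ell$ for all $t$.
\end{proof}

\subsubsection{Determinants and Brown measures}

We use the elementary fact that a real harmonic function $h$ with $|h|\le K$ on a disc of radius $r$ satisfies $|2\partial h|\le2K/r$ at the center.

\begin{proof}[Proof of Theorem \ref{thm:det}]
(a) Since $\ell_2\le\delta$, we have $\bY=\bS$. The pencil
$$\tilde L:=\begin{pmatrix}0&L\\L^*&0\end{pmatrix}$$
is self-adjoint, and $\Re\Phi_{\tilde L(\bx)}(iy)=\frac12\varphi\big(\log(L(\bx)^*L(\bx)+y^2)\big)$. Applying Proposition \ref{prop:pencil} to $\tilde L$ and letting $y\downarrow0$ proves the inequality for determinants.

Let $r^{-1}$ be the larger of the two resolvent norms at $b$, and let $c\in\M_m(\C)$ with $\|c\|\le1$. For $\bx\in\{\bS,\bs\}$ and $|\zeta|<r$,
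$$\log\det(b+\zeta c-L(\bx))=\log\det(b-L(\bx))+\Re\varphi\big(\log(1+\zeta(b-L(\bx))^{-1}c)\big).$$
So the difference $h(\zeta)$ of these two functions is harmonic, and
$$2\partial h(0)=\tr\big((G_{L(\bS)}(b)-G_{L(\bs)}(b))c\big).$$
As $b+\zeta c-L$ is a pencil, $|h|\le C\ell$ by what we have just shown. Hence $|2\partial h(0)|\le2C\ell/r$. Taking the supremum over $c$ finishes the proof of (a).

(b) The outer factors in \eqref{eq:schur} are exponentials of elements of trace zero, so they have determinant $1$. Therefore, for $\bx\in\{\bS,\bs\}$,
$$\det(p(\bx)-z)=\big(\det(\hat p(\bx)-zJ)\big)^m\big(\det Q(\bx)\big)^{-(m-1)},$$
where $\det Q(\bx)>0$ because $Q(\bx)$ has a bounded inverse. Part (a), applied to $\hat p-zJ$ and to $Q$, gives the inequality for determinants. In particular, $|U_{P_n}-U_P|\le Cm\ell$ almost everywhere. Integrating against $\frac1{2\pi}\nabla^2g$ gives the estimate for Brown measures. Off the two spectra, $U_{P_n}-U_P$ is harmonic and $2\partial(U_{P_n}-U_P)=G_{P_n}-G_P$, which gives the last estimate.
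\end{proof}

\subsubsection{Comparison with earlier results and sharpness}

The remarks below use Voiculescu's inequality \cite{Voi}: free centered self-adjoint elements satisfy
\begin{equation}\label{eq:voi}
\Big\|\sum_ix_i\Big\|\le\max_i\|x_i\|+2\Big(\sum_i\tau(x_i^2)\Big)^{1/2}.
\end{equation}

\begin{remark}\label{rem:MS}
In \cite[Theorem 1.1]{MS} one considers $S_n=n^{-1/2}\sum_{i\le n}X_i$, where the $X_i\in\M_m(\cM)$ are non-zero, centered, identically $*$-distributed and $*$-free over $\M_m(\C)$. Let $\tau$ be a trace. Choose an orthonormal basis $\xi_1^{(1)},\dots,\xi_1^{(d)}$ of the real span of the real and imaginary parts of the entries of $X_1$. Let $\xi_i^{(k)}$ be the corresponding linear combinations for $X_i$. Then $X_i=\sum_ka_k\otimes\xi_i^{(k)}$ with $a_k$ independent of $i$. The tuples $\xi_i$ are free, since $1\otimes\xi_i^{(k)}$ lies in the $*$-algebra generated by $\M_m(\C)$ and $X_i$.

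Thus $S_n=L(\bS)$ and the limit is $s=L(\bs)$, with $\bx_i=\xi_i/\sqrt n$ and $\ell_2=\|\,|\xi_1|\,\|/\sqrt n$. If the $X_i$ are self-adjoint, Lemma \ref{lem:column}(ii) gives \eqref{eq:dom} for the summands $X_i/\sqrt n$, with $\epsilon=\ell_2$. In general, Theorem \ref{thm:det}(a) gives, for $n\ge\delta^{-2}\|\,|\xi_1|\,\|^2$,
$$\|G_{S_n}(b)-G_s(b)\|\le\frac{Cm\|\,|\xi_1|\,\|}{\sqrt n}\max\big\{\|(b-S_n)^{-1}\|,\|(b-s)^{-1}\|\big\}$$
on the whole intersection of the two matrix-valued resolvent sets. By \eqref{eq:voi}, the $S_n$ are uniformly bounded. For small $\|b^{-1}\|$ the right-hand side is therefore $O(n^{-1/2}\|b^{-1}\|)$, while \cite{MS} has $O(n^{-1/2}\|b\|)$ there, under an additional bound on $\|b\|\|b^{-1}\|$. In the same way, \cite[Theorem 1.2]{MS} is the case of large $|z|$ in the last estimate of Theorem \ref{thm:det}(b).
\end{remark}

\begin{remark}
Let $\bx_i=\theta_i\xi_i$, where the $\xi_i$ are free, identically distributed and standardized, with finite fourth moments, and $\theta$ is uniformly distributed on the unit sphere of $\R^n$. The expectations of $|\sum_i\theta_i^3|$ and $\sum_i\theta_i^4$ are $O(n^{-1})$. So the bound by $\ell_3$ shows that the Kolmogorov distances in Theorem \ref{thm:multi} are $O(n^{-1})$ in probability. For $d=1$, Neufeld \cite{Neufeld} obtained this order in a weaker pseudometric.
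\end{remark}

\begin{remark}\label{rem:sharp}
(i) Let $n\ge d\ge2$. Let $\xi^{(1)}$ take the values $\sqrt d$ and $-1/\sqrt d$ with probabilities $\frac1{d+1}$ and $\frac d{d+1}$. Complete it to a free tuple $\xi$ by $d-1$ standard semicircular elements, and let the $\sqrt n\,\bx_i$ be free copies of $\xi$. Then $\ell_2\le\sqrt{5d/n}$. The first coordinate $S^{(1)}$ of $\bS$ has third moment $(d-1)/\sqrt{dn}$, and $\|S^{(1)}\|\le3$ by \eqref{eq:voi}. Integration by parts gives
$$\frac{d-1}{\sqrt{dn}}\le\Delta(S^{(1)},s_1)\int_{-3}^33t^2\,dt=54\,\Delta(S^{(1)},s_1).$$
So the orders $n^{-1/2}$ and $\sqrt{d/n}$ stated after Theorem \ref{thm:multi} cannot be improved.

(ii) For general $\B$, a norm bound cannot replace \eqref{eq:dom}. Let $\B$ be the algebra of bounded sequences, with weights $2^{-j}$, $j\ge1$. In the $j$-th component take free centered projections of trace $1/(2n_j)$, where the $n_j$ are positive integers. For $n=n_j$, the normalized sum has an atom of mass at least $2^{-j-1}$, while the semicircular limit has no atoms. Their Kolmogorov distance is then at least $2^{-j-2}$. Since the $n_j$ may grow arbitrarily fast, no rate of convergence holds for all bounded identically distributed summands.
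\end{remark}

\end{document}
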